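\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{innercustomthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}^{*}}

\begin{document}

\title[Complete 1-systems and crossing signs]{Curves intersecting exactly once and the signs of their crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(g)$ be the number of extended mapping class group orbits of sets of $2g+1$ simple closed curves on a closed orientable surface of genus $g$, any two of which intersect exactly once. We give a short, elementary proof of the bounds $2^{g-3}/(g-1)\le N(g)\le(4g^2+2g)!$ of Aougab and Gaster. Our examples come from three twisted bands of arcs on a sphere, and the signs of their crossings suffice to tell them apart. The same count shows that $N(g)\ge g!$ for large $g$, confirming the factorial growth that Aougab and Gaster conjectured.
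\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $S_g$ be a closed orientable surface of genus $g$, and write $\Mod(S_g)$ for its \emph{extended mapping class group}, the group of isotopy classes of all its homeomorphisms. A \emph{complete $1$-system} is a set of isotopy classes of simple closed curves, any two of which have geometric intersection number one. Malestein, Rivin and Theran \cite{m-r-t} proved that the largest such sets have $2g+1$ elements. We call a complete $1$-system of this size \emph{maximum}, and write $N(g)$ for the number of $\Mod(S_g)$-orbits of maximum complete $1$-systems.

The purpose of this paper is to give a short proof of the main theorem of Aougab and Gaster \cite{aougab-gaster}:

\begin{customthm}{1}
\label{MainThm}
For every $g\ge2$,
\[
\frac{2^{g-3}}{g-1}\le N(g)\le(4g^2+2g)!.
\]
\end{customthm}

The problem goes back to \cite{m-r-t}, where it is shown that $N(1)=N(2)=1$. Aougab \cite{aougab} found a second orbit in each genus $g\ge3$. Guided by an analogy with pants decompositions, Aougab and Gaster conjectured that the growth of $N(g)$ is at least factorial \cite[\S1]{aougab-gaster}. We know of no other proof of Theorem \ref{MainThm}, and of no later improvement of its lower bound. Our argument settles the conjecture with no extra work:

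\begin{customthm}{2}
\label{Factorial}
For every $g\ge3$,
\[
N(g)\ge\frac{\left(2\lfloor g/3\rfloor\right)^{g-3}}{4g^2+2g}.
\]
In particular, $N(g)\ge g!$ for all sufficiently large $g$.
\end{customthm}

The lower bound in \cite{aougab-gaster} is proved by studying Sageev's dual cube complex. That proof requires a criterion for recognizing cubes, a further invariant in the form of a labeled polygon, and a separate argument in even genus. We need none of these steps. (The results on cube complexes in \cite{aougab-gaster} are of independent interest, and we do not recover them.) Instead, we build a system from a list of integers, in such a way that the list can be read off from the signs of the crossings once two of the curves are marked. Dividing the number of lists by the number of ways to mark two curves gives both lower bounds.

Several ingredients are borrowed. Running two curves over each added handle is an idea of Aougab \cite[\S4]{aougab}, called \emph{stabilization} in \cite{aougab-gaster}. The examples of \cite[\S6]{aougab-gaster} consist, as ours do, of $g$ pairs of `partners' and one more curve $\delta$ on a sphere with handles. Our upper bound is the count of square complexes in that same section, rephrased with permutations. What is new is the cyclic arrangement of three bands, each ending inside the next, and the way its parameters are recovered.

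The two bounds remain far apart, which suggests:

\begin{question}
Is $\log N(g)=O(g\log g)$?
\end{question}

\textbf{Organization of paper.} Our invariant is defined in \S\ref{background}. In \S\ref{construction section} we construct the examples, and deduce Theorems \ref{MainThm} and \ref{Factorial} from the fact that they are inequivalent as marked systems. That fact is proved in \S\ref{recovering section}.

\section{Background}
\label{background}

We use only basic facts about curves on surfaces, for which see \cite[Ch.~1]{farb-margalit}. Fix an orientation of $S_g$, and let $\langle u,v\rangle$ be the algebraic intersection number of oriented curves $u$ and $v$. A crossing counts $+1$ when $v$ passes from the right of $u$ to its left. If two simple closed curves meet transversally in a single point, then $\langle u,v\rangle=\pm1$. They are therefore essential and non-isotopic, and have geometric intersection number one.

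Let $\Gamma$ be a complete $1$-system and let $\delta\in\Gamma$. For distinct $u,v\in\Gamma\setminus\{\delta\}$, write
\[
u\to v\qquad\text{if}\qquad
\langle\delta,u\rangle\,\langle\delta,v\rangle\,\langle u,v\rangle=1,
\]
and in this case call $u$ a \emph{predecessor} of $v$. Each of the three curves occurs twice in the product, so their orientations do not matter. By antisymmetry, exactly one of $u\to v$ and $v\to u$ holds. Reversing the orientation of $S_g$ changes the sign of all three factors. Hence \emph{a homeomorphism taking $(\Gamma,\delta)$ to $(\Gamma',\delta')$ either preserves all arrows or reverses all arrows.} Triple products of this kind are the standard invariant of a switching class of tournaments (cf.~\cite{babai-cameron}).

A \emph{marked system} is a triple $(\Gamma,\delta,w)$, where $\delta$ and $w$ are distinct elements of a maximum complete $1$-system $\Gamma$. Each such $\Gamma$ can be marked in $(2g+1)\cdot2g=4g^2+2g$ ways.

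\section{A family of complete 1-systems built from three bands}
\label{construction section}

Let $g\ge3$, and read the index $i$ modulo $3$. A \emph{pattern} $h$ consists of positive integers $m_0,m_1,m_2$ with sum $g$, together with three functions
\[
h_i\colon\{1,\ldots,m_i\}\longrightarrow\{1,\ldots,2m_{i+1}\}
\qquad\text{such that}\qquad h_i(1)=2m_{i+1}.
\]
We turn a pattern into a system of curves in three steps, shown in Figure \ref{bands}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,>=stealth]
  \foreach \i in {0,1,2}{
    \draw[thick] (\i+1,-1)--(\i,-2)--(\i,2)--(\i+1,1);
    \draw[thick,->] (\i,0.2)--(\i,0.6);
    \fill (\i+1,-1) circle (0.06);
    \fill (\i+1,1) circle (0.06);
    \node[below] at (\i,-2) {$P_{\i}$};
  }
  \draw[dotted] (3,-2)--(3,2);
  \draw[dashed,->] (0,0)--(3,0) node[right] {$\delta$};
  \begin{scope}[xshift=6.5cm]
    \foreach \k in {1,2,3,4}{
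      \draw[->] (\k,-2.3)--(\k,-0.6)--(5-\k,0.6)--(5-\k,2.3);
      \node[below] at (\k,-2.3) {$\k$};
      \node[above] at (5-\k,2.3) {$\k$};
    }
    \draw[thick] (3.4,-1.7)--(-0.7,-1.7)--(-0.7,-0.3)--(-0.4,0.3)--(-0.4,1.4)--(1.4,1.4);
    \draw[thick] (3.4,-1.4)--(-0.4,-1.4)--(-0.4,-0.3)--(-0.7,0.3)--(-0.7,1.7)--(1.4,1.7);
    \draw[thick,->] (-0.7,0.6)--(-0.7,1);
    \draw[thick,->] (-0.4,0.6)--(-0.4,1);
    \draw[fill=gray!40] (3.6,-1.55) circle (0.25);
    \draw[fill=gray!40] (1.6,1.55) circle (0.25);
    \draw[dashed,->] (-1.3,0)--(4.6,0) node[right] {$\delta$};
  \end{scope}
\end{tikzpicture}
\caption{Left: the three paths, with the two sides of the picture identified. Right: two partners in $B_i$, with $h_i(j)=3$, meet a band $B_{i+1}$ of four strands. The shaded disks are removed and their boundaries are glued together.}
\label{bands}
\end{figure}

\emph{The bands.} Regard the cylinder $(\R/3\Z)\times\R$, oriented like the plane, as a sphere minus its poles. Let $\delta$ be the equator $(\R/3\Z)\times\{0\}$, directed east. Let $P_i$ be the polygonal path in the strip $[i,i+1]\times\R$ with successive vertices
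\[
(i+1,-1),\qquad(i,-2),\qquad(i,2),\qquad(i+1,1).
\]
Both endpoints of $P_i$ lie on the vertical part of $P_{i+1}$, and the three paths are otherwise disjoint.

Replace $P_i$ by a thin band $B_i$ of $2m_i$ arcs, called \emph{strands}, directed like $P_i$. The strands are parallel except for a half twist at $(i,0)$, where they all cross one another and $\delta$ transversally. Number them $1,\ldots,2m_i$ from west to east just below $\delta$. Just above $\delta$ they appear in the opposite order. Call strands $2j-1$ and $2j$ the $j$th pair of \emph{partners} of $B_i$.

\emph{The ends.} Both ends of $B_i$ approach $B_{i+1}$ from the west. If prolonged, the lower end would cross the strands of $B_{i+1}$ in increasing order, and the upper end would cross them in decreasing order. For the $j$th pair of partners of $B_i$, stop the two lower ends just after they cross strand $h_i(j)$ of $B_{i+1}$, and stop the two upper ends just before they reach that strand. Each of these partners then crosses strand $k$ of $B_{i+1}$ exactly once: below $\delta$ if $k\le h_i(j)$, and above $\delta$ if $k>h_i(j)$.

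\emph{The handles.} Partners start side by side and finish side by side. At each of these two places, remove a small open disk whose closure meets the picture only in the two endpoints. Glue the two resulting boundary circles by an orientation-reversing homeomorphism that takes the initial point of each partner to its terminal point. This is possible because only two points on each circle are prescribed. After doing so for all $g$ pairs of partners, the sphere has become a closed oriented surface of genus $g$, which we identify with $S_g$. Each strand has become a simple closed curve, and no crossing has been added.

Let $\Gamma(h)=\{\delta\}\cup B_0\cup B_1\cup B_2$ be the resulting collection of curves, and let $w_i$ be strand $1$ of $B_i$.

\begin{lemma}
\label{examples}
For every pattern $h$, the collection $\Gamma(h)$ is a maximum complete $1$-system. Its arrows with respect to $\delta$ are as follows.
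\begin{enumerate}
\item[(a)] If $u$ and $v$ are strands $k$ and $l$ of the same band, then $u\to v$ if and only if $k<l$.
\item[(b)] If $u$ is strand $k$ of $B_{i+1}$ and $v$ belongs to the $j$th pair of partners of $B_i$, then $u\to v$ if and only if $k\le h_i(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each strand crosses $\delta$, and every other strand of its own band, exactly once, at the half twist. Any two of the three bands are $B_i$ and $B_{i+1}$ for some $i$, so strands of different bands also cross exactly once. There are $2g+1$ curves in all.

Every strand $u$ crosses $\delta$ going north, so $\langle\delta,u\rangle=1$. Thus $u\to v$ means that $v$ crosses $u$ from right to left. In both (a) and (b) the strand $u$ is going north at the crossing, so this means that $v$ passes from the east of $u$ to its west. In (a), that happens exactly when $k<l$. In (b), the strand $v$ is directed westward along its lower end and eastward along its upper end. So it happens exactly when the crossing is below $\delta$, that is, when $k\le h_i(j)$.
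\end{proof}

In \S\ref{recovering section} we use these two rules to prove:

\begin{proposition}
\label{distinguishing}
Distinct patterns $h$ give marked systems $(\Gamma(h),\delta,w_0)$ in distinct $\Mod(S_g)$-orbits.
\end{proposition}

For the upper bound, let $g\ge2$ and let $\Gamma$ be any maximum complete $1$-system. Choose representatives that pairwise cross once, transversally and without triple points; slightly perturbed hyperbolic geodesics will do. Let $F$ be a closed regular neighborhood of their union. The next lemma appears in \cite[\S6]{aougab-gaster}. We prove it directly, using mod $2$ homology in the spirit of \cite{m-r-t}.

\begin{lemma}
\label{filling}
Every component of $S_g\setminus F$ is a disk.
\end{lemma}

\begin{proof}
The surface $F$ is connected, say of genus $g'$ with $b$ boundary circles, so its mod $2$ intersection form has rank $2g'$. Any $2g$ of the curves have mod $2$ intersection matrix $J+I$, where $J$ is the all-ones matrix. This matrix is invertible, because $(J+I)^2=2gJ+I=I$ modulo $2$. Hence $g'\ge g$, and the closure of $S_g\setminus F$ has Euler characteristic $b+2(g'-g)\ge b$. It has at most $b$ components, each with nonempty boundary and so with Euler characteristic at most $1$. They must all be disks.
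\end{proof}

\begin{proof}[Proof of Theorems \ref{MainThm} and \ref{Factorial}]
Given $m_0,m_1,m_2$, there are $(2m_{i+1})^{m_i-1}$ choices for $h_i$, and the three exponents sum to $g-3$. Each orbit of maximum complete $1$-systems gives at most $4g^2+2g$ orbits of marked systems. So for $g\ge3$, Proposition \ref{distinguishing} yields
\begin{equation}
\label{count}
N(g)\ge\frac{2^{g-3}\,\sigma(g)}{4g^2+2g},
\qquad
\sigma(g)=\sum_{\substack{m_0+m_1+m_2=g\\ m_0,m_1,m_2\ge1}}
m_1^{m_0-1}\,m_2^{m_1-1}\,m_0^{m_2-1}.
\end{equation}

A single term with all $m_i\ge\lfloor g/3\rfloor$ gives the bound of Theorem \ref{Factorial}. The $g$th root of that bound is asymptotic to $2g/3$, while the $g$th root of $g!$ is asymptotic to $g/e$. This proves Theorem \ref{Factorial}.

For $2\le g\le5$, the lower bound of Theorem \ref{MainThm} is at most $1$, so one example suffices. To get one, glue the opposite sides of a regular $(4g+2)$-gon by translations, and join the midpoints of opposite sides \cite[\S2]{aougab}. For $g\ge6$, by \eqref{count} it suffices to check that
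\[
\sigma(g)\ge\frac{4g^2+2g}{g-1}=4g+6+\frac{6}{g-1}.
\]
When $g=6$, the triple $(2,2,2)$ and the cyclic rotations of $(3,2,1)$, $(3,1,2)$ and $(4,1,1)$ give $\sigma(6)=8+3(4+3+1)=32>156/5$. When $g\ge7$, the three rotations of $(g-4,2,2)$ alone contribute
\[
3\cdot2^{g-4}(g-4)\ge24(g-4)\ge4g+7.
\]

For the upper bound, take $\Gamma$ and $F$ as in Lemma \ref{filling}. Orient the curves, and number their $n=g(2g+1)$ crossings. Label the two branches through the $k$th crossing by $2k-1$ and $2k$, so that the second crosses the first from right to left. Sending each branch to the next one along its curve defines a permutation of $\{1,\ldots,2n\}$. The labels fix the picture near each crossing, and the permutation says how these pictures are joined. It therefore determines the oriented surface $F$, together with its curves, up to homeomorphism. By Lemma \ref{filling}, a homeomorphism between two such neighborhoods extends to $S_g$. Systems with the same permutation thus lie in the same orbit, and $N(g)\le(2n)!=(4g^2+2g)!$.
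\end{proof}

\section{Recovering the pattern from the marked system}
\label{recovering section}

\begin{proof}[Proof of Proposition \ref{distinguishing}]
We first observe that in $\Gamma(h)$,
\begin{equation}
\label{key}
\text{the predecessors of $w_i$ are exactly the curves of $B_{i+1}$.}
\end{equation}
Indeed, no curve of $B_i$ is a predecessor of $w_i$, by Lemma \ref{examples}(a). By Lemma \ref{examples}(b), every curve of $B_{i+1}$ is one, because $h_i(1)=2m_{i+1}$, and no curve of $B_{i-1}$ is one, because all values of $h_{i-1}$ are at least $1$.

Suppose that a homeomorphism takes the marked system of $h$ to that of $h'$. In both systems $w_0$ has an even number of predecessors, by \eqref{key}. Since $w_0$ is joined by arrows to $2g-1$ curves, reversing all arrows would make this number odd. So the homeomorphism preserves all arrows.

It remains to see that the arrows and the curve $w_0$ determine the pattern. Given $w_i$, we find the set $B_{i+1}$ from \eqref{key}, and then its numbering from Lemma \ref{examples}(a). In particular, we find $w_{i+1}$. Doing this three times, starting from $w_0$, recovers the three numbered bands, and with them $m_0,m_1,m_2$. Finally, by Lemma \ref{examples}(b), strand $2j$ of $B_i$ has exactly $h_i(j)$ predecessors in $B_{i+1}$. Hence $h=h'$.
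\end{proof}

\end{document}
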